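# Rates of convergence in the strong invariance principle for random walks on arbitrary linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an almost sure invariance principle, with a rate, for all the singular values of a product of iid invertible matrices. No irreducibility, proximality or simplicity of the Lyapunov spectrum is assumed. In this generality the approximating process is not a Brownian motion. It is a last passage functional of a finite-dimensional Brownian motion, read off from the lattice of invariant subspaces. The error is $n^{1/p}$ up to a power of $\log n$ under a moment of any order $p>2$, and a power of $\log n$ under an exponential moment. The main step is a switching argument which excludes cancellations and needs no moment assumption. As applications we obtain rates in the functional central limit theorem, a law of the iterated logarithm with explicit constants, and a strong approximation of triangular products by Dyson's Brownian motion.

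## 1. Introduction

Let $(Y_n)_{n\ge1}$ be independent random matrices with a common law $\mu$ on $GL_d(\mathbb R)$. Put $A_n=Y_n\cdots Y_1$ and $N(g)=\max(\|g\|,\|g^{-1}\|)$. Denote by $\kappa_1(g)\ge\dots\ge\kappa_d(g)$ the logarithms of the singular values of $g$, so that $\kappa_1(g)+\dots+\kappa_k(g)=\log\|\wedge^kg\|$. If $\log N(Y_1)$ is integrable, the Cartan projection $\kappa(A_n)$ satisfies a law of large numbers (Furstenberg and Kesten [10]). This holds whatever the support of $\mu$.

The fluctuations have mostly been studied under algebraic assumptions. Le Page [17] and Guivarc'h and Raugi [13] proved the central limit theorem (CLT) for strongly irreducible and proximal measures with an exponential moment. Benoist and Quint [2] reduced the moment to order two and treated reductive groups. The almost sure invariance principle (ASIP) with rates was obtained for $\log\|A_n\|$ by Cuny, Dedecker and Jan [7], and with the rate $o(n^{1/p})$ by Cuny, Dedecker and Merlevède [8]. In [9], which is our starting point, the latter authors treated the whole Cartan projection when the Zariski closure is reductive. Under an aperiodicity condition and a moment of order $p\in\,]2,3]$, they reached $n^{1/p}$ up to logarithms, through a strong approximation of $\mathbb R^d$-valued martingales.

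More recently, Cai, Shao, Xiao and Zhang [6] studied Berry–Esseen bounds under polynomial moments, and Péneau [21] studied stable limits. Barrientos and Malicet [1] proved Gaussian limit theorems in which irreducibility is replaced by the simplicity of the top exponent.

For a general $\mu$, the first order theory is due to Furstenberg and Kifer [11] and Hennion [14]. At the next order, Gaussian behaviour can fail. This happens on the affine group of the line in the critical case, where the maximum of a Brownian motion appears (Grincevičius [12]). It also happens for some irreducible groups which are not strongly irreducible [2].

Our goal is a strong invariance principle valid for every $\mu$. Assume that $\log N(Y_1)$ has a moment of order $p>2$. We construct a finite-dimensional Brownian motion $W$ such that, for $1\le k\le d$,
$$
\log\|\wedge^kA_n\|=n\Lambda_k+\Psi_k(W)(n)+O\big(n^{1/p}(\log n)^q\big)\quad\text{almost surely.}
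$$
Here $q$ depends only on $d$, and $\Psi_k$ is an explicit last passage functional. Under an exponential moment the error is $O((\log n)^{q+1})$. The exponent $1/p$ is optimal, and a logarithm cannot be avoided, already for $d=1$. Our power of the logarithm is not optimal.

The proof has two parts. In block triangular form, an entry of $A_n$ is a sum over the paths which move down through the diagonal blocks. The heaviest path gives an upper bound for the norm, and the difficulty is to show that the sum is not much smaller. Uniform estimates on the probability of being near a subvariety are of no help: on a torus or a unipotent group this probability may decay very slowly. We resample instead a few letters, near the last time at which the weight of the paths exceeds a given level. The comparison of probabilities is in the spirit of Kesten's pattern theorem [15].

The second part is a Brownian approximation for the growth of the diagonal blocks. As in [9] we use a martingale. To reach every $p>2$, we turn this martingale into a Brownian motion by a predictable isometry. That such isometries preserve white noise is the principle behind the random rotations of Üstünel and Zakai [22].

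Section 2 describes the last passage formula. Section 3 contains the invariance principles and their applications. The proofs are given in Section 4, and the appendix is devoted to the Gaussian coupling.

## 2. Singular values and invariant subspaces

### 2.1 Definitions and properties

Let $G$ be the Zariski closure of the semigroup generated by the support of $\mu$. It is a group. Its identity component $H$ for the Zariski topology is a normal subgroup of finite index. Fix a representative $\gamma(g)$ of each coset $gH$, with $\gamma=e$ on $H$, and set
$$
\tilde A_t=\gamma(A_t)^{-1}A_t\in H .
$$
Then $\kappa(A_t)-\kappa(\tilde A_t)$ is bounded.

By a *module* we mean a subquotient of one of the $H$-modules $V_k=\wedge^k\mathbb R^d$, with the induced euclidean norm. We write $\|g\|_V$ for the operator norm on $V$, so that $\|g\|_V\le N(g)^d$. Let $\mathcal E$ be a set of representatives of the isomorphism classes of irreducible modules. It is finite by the Jordan–Hölder theorem. Let $\mathcal E(V)\subset\mathcal E$ be the set of composition factors of $V$. The growth of the irreducible factors is recorded by the $\mathbb R^{\mathcal E}$-valued path
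$$
X(t)=\big(\log\|\tilde A_{[t]}\|_E\big)_{E\in\mathcal E},\qquad t\ge0 .
$$

**Definition 2.1.** A proper submodule $U$ of $V$ is *meet-irreducible* if $V/U$ has a unique minimal nonzero submodule. The class of that submodule is denoted by $E(U)\in\mathcal E$. A *chain* is a sequence $U_0\supsetneq\dots\supsetneq U_r$, $r\ge0$, of meet-irreducible submodules. Its *type* is $(E(U_0),\dots,E(U_r))$. The finite set of all types is denoted by $\mathcal C(V)$.

**Definition 2.2.** For a set $\mathcal C$ of types and a locally bounded path $x$ in $\mathbb R^{\mathcal E}$, let
$$
\Phi_{\mathcal C}(x)(t)=\max_{(E_0,\dots,E_r)\in\mathcal C}\ \sup_{0=t_0\le\dots\le t_{r+1}=t}\ \sum_{j=0}^r\big(x_{E_j}(t_{j+1})-x_{E_j}(t_j)\big).
$$

**Remark 2.1.** We shall use the following facts.

1. A subsequence of a chain is a chain.
2. Every $E\in\mathcal E(V)$ is the type of a chain with one term. Indeed, if $V''/V'\simeq E$, take $U$ maximal among the submodules such that $U\cap V''=V'$.
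3. The meet-irreducible submodules have zero intersection. Indeed, a submodule which is maximal among those avoiding a given nonzero vector is meet-irreducible.
4. The map $\Phi_{\mathcal C}$ is Lipschitz for the uniform norm on $[0,t]$, and it commutes with time changes.

### 2.2 A last passage formula

The next theorem requires no assumption on $\mu$.

**Theorem 2.1.** *Let $V$ be a nonzero module and $K>0$. There exists $C$ such that, for all $n\ge3$ and $b\ge1$,*
$$
\mathbb P\Big(\max_{t\le n}\big|\log\|\tilde A_t\|_V-\Phi_{\mathcal C(V)}(X)(t)\big|>Cb(\log n)^{2\dim V}\Big)\le Cn^{-K}+Cn\,\mathbb P(\log N(Y_1)>b).
$$
*If a vector $v$ generates the module $V$, the same bound holds with $\|\tilde A_tv\|$ in place of $\|\tilde A_t\|_V$.*

Thus, up to a small error, the singular values of $A_t$ are determined by $H$ and by the growth of the irreducible factors.

## 3. Rates of convergence in the ASIP and the CLT

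### 3.1 Main results

In this section we assume one of the following conditions, and define $b_n$ accordingly:

- $\mathbb E(\log N(Y_1))^p<\infty$ for some $p>2$, and $b_n=n^{1/p}$;
- $\mathbb E\,N(Y_1)^\alpha<\infty$ for some $\alpha>0$, and $b_n=\log(2n)$.

**Proposition 3.1.** *The limits $\lambda=\lim_n n^{-1}\mathbb E X(n)$ and $\Sigma=\lim_j2^{-j}\operatorname{Var}(X(2^j))$ exist.*

Let $\Lambda_k=\max\{\lambda_E:E\in\mathcal E(V_k)\}$, and let $\mathcal E_k$ be the set of those $E\in\mathcal E(V_k)$ which attain the maximum. Let $\mathcal C_k$ be the set of types in $\mathcal C(V_k)$ having all their terms in $\mathcal E_k$. Put
$$
\Psi_k=\Phi_{\mathcal C_k},\qquad q=2^d+6 .
$$
Below, $W$ is a centered Brownian motion in $\mathbb R^{\mathcal E}$ with covariance $\Sigma$, possibly degenerate.

**Theorem 3.2.** *Let $\mu$ be any probability measure on $GL_d(\mathbb R)$ satisfying one of the two moment conditions.*

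1. *On an enlarged probability space one can construct $W$ such that, for $1\le k\le d$,*
$$
\log\|\wedge^kA_n\|-n\Lambda_k-\Psi_k(W)(n)=O\big(b_n(\log n)^q\big)\quad\text{almost surely.}
$$
2. *For every $K>0$ there exists $C$ with the following property. For all $n\ge3$ and $b\ge b_n$, one can construct $W$ such that*
$$
\mathbb P\Big(\max_{k\le d}\max_{t\le n}\big|\log\|\wedge^kA_t\|-t\Lambda_k-\Psi_k(W)(t)\big|>Cb(\log n)^q\Big)\le Cn^{-K}+Cn\,\mathbb P(\log N(Y_1)>b).
$$

**Remark 3.1.** For $d=1$, $\log|A_n|$ is an arbitrary sum of iid variables. By the classical lower bounds (see [16]), the exponent $1/p$ cannot be decreased. Also, the error cannot be $o(\log n)$ unless the summands are Gaussian.

**Remark 3.2.** If $H$ is reductive, all modules are semisimple. Every chain then has one term, and $\Psi_k(W)=\max_{E\in\mathcal E_k}W_E$. Longer chains come from non-split extensions.

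**Corollary 3.3.** *Let $\pi_n$ be the Prokhorov distance on $C([0,1],\mathbb R^d)$ between the law of $(\Psi_k(W))_{k\le d}$ and the law of the polygonal line with vertices*
$$
\Big(\frac tn,\ \Big(\frac{\log\|\wedge^kA_t\|-t\Lambda_k}{\sqrt n}\Big)_{k\le d}\Big),\qquad 0\le t\le n .
$$
*Under a moment of order $p>2$, $\pi_n=O\big(n^{-(p-2)/(2p+2)}(\log n)^q\big)$. Under an exponential moment, $\pi_n=O\big(n^{-1/2}(\log n)^{q+1}\big)$.*

### 3.2 Applications

Let $\Theta_k$ be the set of probability vectors on $\mathcal E$ supported by $\mathcal E_k$.

**Corollary 3.4.** *Almost surely, the set of limit points of $(\log\|\wedge^kA_n\|-n\Lambda_k)/\sqrt{2n\log\log n}$ is the interval*
$$
\Big[-\min_{\theta\in\Theta_k}\sqrt{\theta^t\Sigma\theta},\ \ \max_{E\in\mathcal E_k}\sqrt{\Sigma_{EE}}\Big].
$$
*Moreover, $\Psi_k(W)(1)$ is Gaussian if and only if the processes $W_E$, $E\in\mathcal E_k$, coincide. In that case $\Psi_k(W)$ is a Brownian motion.*

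**Example 3.1 (triangular matrices).** Suppose that $G$ is the group of all invertible upper triangular matrices. Suppose also that the variables $\log|(Y_1)_{ii}|$, $1\le i\le d$, are iid with variance one.

The weight vectors $e_I$ of $V_k$ are indexed by increasing $k$-tuples and carry distinct characters. The meet-irreducible submodules are the spaces $\operatorname{span}\{e_J:J\not\ge I\}$, where $\ge$ is the componentwise order. The types are therefore the decreasing sequences for this order. Moreover $W_I=\sum_{i\in I}W_i$, where the $W_i$ are independent standard Brownian motions.

Hence $\Psi_k(W)$ is the Brownian last passage value for $k$ disjoint paths. By the work of O'Connell and Yor [19], Bougerol and Jeulin [4] and O'Connell [18], the process $(\Psi_k(W)-\Psi_{k-1}(W))_{k\le d}$, with $\Psi_0=0$, is Dyson's Brownian motion. So the centered logarithms of the singular values of $A_n$ stay within $O(b_n(\log n)^q)$ of the eigenvalues of a Hermitian Brownian matrix. This holds whatever the law of the entries above the diagonal, under the above assumptions.

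## 4. Proofs

We write $A_{s,t}=Y_t\cdots Y_{s+1}$. The positive constants $C$ and $c$ may change from line to line. They may depend on $\mu$, on the modules and on $K$. They never depend on the times, on the truncation level or on the initial vector.

### 4.1 Proof of Theorem 2.1

#### 4.1.1 The irreducible case

We use the following classical result, which needs no moment (see [5, Chapter III] or [3, Proposition 4.21]). *If the support of $\mu$ generates a strongly irreducible semigroup on a space $E$, then for every $u\ne0$ one has $\inf_t\|A_tu\|/\|A_t\|_E>0$ almost surely.*

**Lemma 4.1.** *Assume that $G=H$. Let $E$ be an irreducible module and $u\in E$ a unit vector. There is an integer-valued variable $\nu$ with $\mathbb P(\nu\ge i)\le2^{-i}$ such that, for all $t\ge1$,*
$$
\log\|A_t\|_E-\log\|A_tu\|\le C(1+\nu)\big(1+\max_{k\le t}\log N(Y_k)\big).
$$

**Proof.** Since $G$ is Zariski connected, $E$ is strongly irreducible. The map $u\mapsto\inf_t\|A_tu\|/\|A_t\|_E$ is $1$-Lipschitz. By compactness of the sphere, there is $\varepsilon\in\,]0,1[$ such that, for each unit $u$, this infimum is at least $\varepsilon$ with probability at least $1/2$.

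Put $u_t=A_tu$ and $T_0=0$. Let $T_{i+1}$ be the first $t>T_i$ such that $\|u_t\|<\varepsilon\|A_{T_i,t}\|_E\|u_{T_i}\|$. Let $\nu$ be the number of $i\ge1$ with $T_i<\infty$. The strong Markov property gives $\mathbb P(\nu\ge i)\le2^{-i}$. At $t=T_{i+1}$ we still have
$$
\|u_t\|\ge\varepsilon N(Y_t)^{-2d}\|A_{T_i,t}\|_E\|u_{T_i}\| .
$$
It remains to multiply these inequalities and to use submultiplicativity. $\square$

#### 4.1.2 A formula for vectors

For $v\in V$ we define a functional $\Phi_V(x,v)$ by induction on $\dim V$, with the convention $\Phi_V(x,0)=-\infty$.

**(a)** Suppose that $V$ has a unique minimal nonzero submodule $S$. Write $\bar v$ for the class of $v$ in $V/S$, and set
$$
\Phi_V(x,v)(t)=\max\Big\{\log\|v\|+x_S(t),\ \sup_{s\le t}\big[\Phi_{V/S}(x,\bar v)(s)+x_S(t)-x_S(s)\big]\Big\}.
$$

**(b)** Otherwise, all meet-irreducible submodules are nonzero. Fix a finite family $\mathcal U$ of them which has zero intersection and contains, for each type, the last term of some chain of that type. Set
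$$
\Phi_V(x,v)=\max_{U\in\mathcal U}\Phi_{V/U}(x,v\bmod U).
$$

For $v\neq0$, the map $x\mapsto\Phi_V(x,v)$ is Lipschitz, uniformly in $v$. If $v_1,\dots,v_l$ generate the module $V$, then
$$
\max_i\Phi_V(x,v_i)(t)=\Phi_{\mathcal C(V)}(x)(t)+O(1),\tag{4.1}
$$
uniformly in $t$ and in the paths with $x(0)=0$.

This follows by induction, and it is clear when $V$ is irreducible. In case (b), $\mathcal C(V)$ is the union of the sets $\mathcal C(V/U)$, $U\in\mathcal U$. In case (a) with $V\ne S$, a chain of $V$ is either a chain of $V/S$, or such a chain followed by $\{0\}$, or $\{0\}$ alone. Therefore
$$
\Phi_{\mathcal C(V)}(x)(t)=\sup_{s\le t}\big[\Phi_{\mathcal C(V/S)}(x)(s)+x_S(t)-x_S(s)\big],
$$
which gives (4.1).

Let $\Omega_{T,b}=\{\max_{k\le T}\log N(Y_k)\le b\}$.

**Proposition 4.2.** *Assume that $G=H$ and $\mu(\{e\})\ge1/2$. For every nonzero module $V$ and every $K>0$ there exists $C$ such that, for all $n\ge3$, $T\le n$, $b\ge1$ and $v\neq0$,*
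$$
\mathbb P\Big(\Omega_{T,b}\cap\big\{|\log\|A_Tv\|-\Phi_V(X,v)(T)|>Cb(\log n)^{2\dim V-1}\big\}\Big)\le Cn^{-K}.
$$

**Proof.** We argue by induction on $\dim V$. In case (b), the norm of $V$ is equivalent to $\max_{U\in\mathcal U}\|\cdot\bmod U\|$, and the induction hypothesis applies. In case (a), Lemma 4.1 gives the result when $v\in S$. So we may assume that we are in case (a), that $\bar v\ne0$ and that $\|v\|=1$. We may also assume that $b$ exceeds a fixed constant.

*Step 1. Algebraic preliminaries.* Let $\mathcal A\subset\operatorname{End}(V)$ be the algebra spanned by the image of $H$, and let $\mathfrak J$ be its Jacobson radical. Fix a basis $(a_i)$ of $\mathfrak J$. The vectors annihilated by $\mathfrak J$ form the sum of the minimal submodules, which is $S$. Hence
$$
\max_i\|a_iu\|\ge c\|\bar u\|\qquad\text{for all }u\in V.\tag{4.2}
$$
Since $\mathfrak J$ is nilpotent, $\mathfrak JV$ is a proper submodule of $V$. It is nonzero by (4.2), and its unique minimal nonzero submodule is $S$.

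By Zariski density, $\mathcal A$ is spanned by finitely many products of elements of the support of $\mu$. As $\mu(\{e\})>0$, we can give these products a common length $m$. Small neighbourhoods of the corresponding words have positive probability. So there are $c>0$ and $b_0$ such that, for every linear map $\psi:\mathcal A\to V$,
$$
\mathbb P\big(\Omega_{m,b_0}\cap\{\|\psi(A_m)\|\ge c\|\psi\|\}\big)\ge c.\tag{4.3}
$$
We assume that $b\ge b_0$.

*Step 2. A good event.* Write $v_t=A_tv=y_t+\bar v_t$ with $y_t\in S$ and $\bar v_t\in S^\perp\simeq V/S$. Put
$$
L=C_0b(\log n)^{2\dim V-3}.
$$
Let $\mathcal G\subset\Omega_{T,b}$ be the event on which the following hold, for all times in $[0,T]$ for which they make sense:

- **(G1)** $0\le\log\|A_{s,t}\|_E-(X_E(t)-X_E(s))\le L$ for all $E\in\mathcal E$;
- **(G2)** $|\log\|\bar v_t\|-\Phi_{V/S}(X,\bar v)(t)|\le L$;
- **(G3)** $\|A_{t,T}\,y_t\|\ge e^{-L}\|A_{t,T}\|_S\|y_t\|$;
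- **(G4)** $\|A_{t+m,T}\,a_iv_t\|\ge e^{-L}\|A_{t+m,T}\|_S\|a_iv_t\|$ for all $i$.

If $C_0\ge1$ is large enough, then
$$
\mathbb P(\Omega_{T,b}\setminus\mathcal G)\le Cn^{-K-1}.\tag{4.4}
$$
Indeed, (G1) and (G3) follow from Lemma 4.1, conditionally on the past. For (G1), apply it to a vector $A_su$, where $u\in E$ is a unit vector with $\|A_su\|=\|A_s\|_E$. Property (G2) is the induction hypothesis for $V/S$. Property (G4) follows from the induction hypothesis for $\mathfrak JV$, because $a_iv_t$ is independent of the letters after time $t+m$ and $\Phi_{\mathfrak JV}(x,u)\ge\log\|u\|+x_S$. A union bound over the times gives (4.4).

Define
$$
\ell_t=\Phi_{V/S}(X,\bar v)(t)+X_S(T)-X_S(t),\qquad\ell_t^*=\max_{t\le s\le T}\ell_s,\qquad Z=\log\|v_T\|.
$$
Thus $\Phi_V(X,v)(T)=\max(X_S(T),\ell_0^*)$. On $\mathcal G$, by (G2),
$$
|\ell_{t+1}-\ell_t|\le CL,\qquad\ell_T\le Z+L.\tag{4.5}
$$
We have $y_s=Y_sy_{s-1}+c_s\bar v_{s-1}$, where the off-diagonal block $c_s$ satisfies $\|c_s\|\le N(Y_s)^d$. Hence
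$$
v_T-A_{t,T}y_t=\bar v_T+\sum_{t<s\le T}A_{s,T}\,c_s\bar v_{s-1}.
$$
Since $L\ge\log n$, (G1) and (G2) give, on $\mathcal G$,
$$
\|v_T-A_{t,T}y_t\|\le e^{\ell_t^*+CL}.\tag{4.6}
$$
Taking $t=0$ yields $Z\le\Phi_V(X,v)(T)+CL$. Together with (G3), it also yields
$$
\log\|y_0\|+X_S(T)\le\max(Z,\ell_0^*)+CL .
$$
By (G2), $\log\|\bar v\|+X_S(T)\le\ell_0+L$. Since $\|v\|=1$, we obtain $X_S(T)\le\max(Z,\ell_0^*)+CL$. It therefore suffices to bound from above the deficiency
$$
D=\ell_0^*-Z .
$$

*Step 3. Resampling a block.* We view all these quantities as functions of the word $\omega=(Y_1,\dots,Y_T)$. Let $\eta$ be an independent word with law $\mu^{\otimes m}$. For $t\le T-m$, let $\omega^t$ be obtained from $\omega$ by replacing the letters $t+1,\dots,t+m$ by $\eta$. It has the same law as $\omega$. Quantities computed from $\omega^t$ carry a prime.

Suppose that $\omega$ and $\omega^t$ both belong to $\mathcal G$. By (G1), $\max_s|X'(s)-X(s)|\le CL$. The Lipschitz property then gives
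$$
\max_s|\ell_s'-\ell_s|\le CL.\tag{4.7}
$$
The vector $y_t$ is the same for both words. By (G1), then (G3) and (4.6) for $\omega$,
$$
\log\|A'_{t,T}y_t\|\le\log\|A_{t,T}y_t\|+CL\le\max(Z,\ell_t^*)+CL .
$$
Using (4.6) for $\omega^t$, we conclude that
$$
Z'\le\max(Z,\ell_t^*)+CL.\tag{4.8}
$$

For a bound in the other direction, fix $\omega\in\mathcal G$ and consider $\psi(a)=A_{t+m,T}\,a\,v_t$. By (G4) and (4.2),
$$
\|\psi\|\ge ce^{-L}\|A_{t+m,T}\|_S\|\bar v_t\|\ge e^{\ell_t-CL}.
$$
So (4.3) shows that, with probability at least $c$ with respect to $\eta$,
$$
\omega^t\in\Omega_{T,b}\quad\text{and}\quad Z'\ge\ell_t-CL.\tag{4.9}
$$

*Step 4. Choice of the block.* Let $R=C_2L\log n$, where $C_2>1$ will be chosen below, and fix $j\ge1$. For every word, define
$$
z=\ell_0^*-jR,\qquad\rho_t=|\ell_t-z|+|\ell_t^*-z|,\qquad\pi_t=\frac{e^{-\rho_t/L}}{\sum_{s=0}^Te^{-\rho_s/L}} .
$$
These weights are stable under resampling. By (4.7), if $\omega,\omega^t\in\mathcal G$, then
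$$
\pi_t(\omega^t)\ge c\,\pi_t(\omega).\tag{4.10}
$$
Consider the events
$$
\mathcal B=\mathcal G\cap\{D\ge(j+1)R\},\qquad\mathcal B'=\mathcal G\cap\{|D-jR|<R\}.
$$

Let $\omega\in\mathcal B$. Then $Z\le z-R$, and so $\ell_T<z\le\ell_0^*$. At the last time $t$ such that $\ell_t\ge z$, (4.5) gives $\rho_t\le CL$. Consequently there is $C_1$, independent of $C_2$, such that the set
$$
\mathcal T(\omega)=\{t:\rho_t\le C_1L\log n\}
$$
has $\pi$-measure at least $1/2$.

Take $C_2$ large compared with $C_1$ and with the constants of Steps 2 and 3. If $t>T-m$, then $\ell_t\le Z+CL\le z-R+CL$, so that $t\notin\mathcal T(\omega)$.

Now let $t\in\mathcal T(\omega)$, and suppose that (4.9) holds and $\omega^t\in\mathcal G$. By (4.8) and (4.9), $|Z'-z|\le C_1L\log n+CL$. By (4.7), this implies $|D'-jR|<R$, that is, $\omega^t\in\mathcal B'$.

In view of (4.10), we have proved that, for every $\omega$ and every $t\le T-m$,
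$$
c\,\pi_t(\omega)\mathbf 1_{\{\omega\in\mathcal B,\ t\in\mathcal T(\omega)\}}\le\mathbb E_\eta\big[\pi_t(\omega^t)\mathbf 1_{\mathcal B'}(\omega^t)+\mathbf 1_{\Omega_{T,b}\setminus\mathcal G}(\omega^t)\big].
$$
Integrate with respect to $\omega$ and sum over $t$. Since $\omega^t$ has the law of $\omega$ and $\sum_t\pi_t=1$, (4.4) gives
$$
\mathbb P(\mathcal B)\le C\,\mathbb P(\mathcal B')+Cn^{-K}.
$$

Put $u_j=\mathbb P(\mathcal G\cap\{D\ge jR\})$. The last inequality implies
$$
u_{j+1}\le C(u_{j-1}-u_{j+1})+Cn^{-K}.
$$
Thus $u_{j+1}\le\theta u_{j-1}+n^{-K}$ with $\theta=C/(1+C)<1$. It follows that $u_j\le Cn^{-K}$ for $j\ge C\log n$. Since $R\log n\le Cb(\log n)^{2\dim V-1}$, the proposition is proved. $\square$

#### 4.1.3 End of the proof of Theorem 2.1

Let $0=\tau_0<\tau_1<\cdots$ be the successive times at which $A_t\in H$. They are return times of a random walk on the finite group $G/H$, so the gaps are iid with an exponential tail. The matrices $A_{\tau_{j-1},\tau_j}$ are iid, with a law $\mu_0$ on $H$. Every element of $H$ which is a product of elements of the support of $\mu$ is also a product of elements of the support of $\mu_0$. As $H$ is open in $G$, the support of $\mu_0$ generates a Zariski dense subsemigroup of $H$.

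Insert identity matrices into this sequence according to independent fair coins. We obtain an iid sequence with law $(\delta_e+\mu_0)/2$, to which Proposition 4.2 applies. Outside an event of probability at most $Cn^{-K}+Cn\,\mathbb P(\log N(Y_1)>b)$, the following hold:

- the first $4n$ terms of the new sequence contain at least $n$ terms of the old one;
- $\tau_{4n}\le Cn$, and the first $4n$ gaps are at most $C\log n$;
- $\log N(Y_k)\le b$ for all $k\le\tau_{4n}$.

Apply Proposition 4.2 with $4n$ in place of $n$ and $Cb\log n$ in place of $b$. Take for $v$ the vectors of a basis of $V$, or a generator of $V$. By (4.1) and the invariance under time changes, we obtain the theorem for the walk observed at the times $\tau_j$. Between two such times, $X$ and the logarithms of the norms move by at most $Cb\log n$. The Lipschitz property of $\Phi_{\mathcal C(V)}$ concludes the proof. $\square$

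### 4.2 Proofs of the results of Section 3

We may assume that $Y_k$ is a fixed measurable function of the increment over $[k-1,k]$ of a real Brownian motion. Let $(\mathcal F_t)_{t\ge0}$ be its filtration, in which all martingales are continuous. Independent auxiliary variables are added when needed. Set
$$
\xi_k=1+\log N(Y_k),\qquad\beta_m=b_m\log(2m).
$$
Then $|X(k)-X(k-1)|\le C\xi_k$ and $\|\max_{k\le m}\xi_k\|_p\le Cb_m$, where we take $p=3$ in the exponential case.

#### 4.2.1 Almost additivity and proof of Proposition 3.1

**Lemma 4.3.** *For all integers $s\ge0$ and $m\ge1$, there is a copy $X'$ of $X(m)$, independent of $\mathcal F_s$, such that*
$$
\mathbb E\big(|X(s+m)-X(s)-X'|^2\,\big|\,\mathcal F_s\big)\le C\beta_m^2 .
$$

**Proof.** Let $\Gamma_m$ be the length of the longest of the intervals $[\tau_{j-1},\tau_j]\cap[0,m]$. For every $r$, $\|\Gamma_m\|_r\le C_r\log(2m)$. Apply Lemma 4.1 to $\mu_0$ at the last return before $m$, and bound the remaining letters crudely. For a unit vector $u\in E$, this gives
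$$
0\le\log\|\tilde A_m\|_E-\log\|\tilde A_mu\|\le C(1+\nu)\,\Gamma_m\max_{k\le m}\xi_k .
$$
Since $p>2$, Hölder's inequality shows that the right-hand side has $L^2$ norm at most $C\beta_m$.

Let $\sigma$ be the first integer $t\ge s$ with $A_t\in H$. Let $X'$ be the value of $X(m)$ for the sequence $(Y_{\sigma+k})_{k\ge1}$. It is independent of $\mathcal F_\sigma$. We have $\tilde A_{\sigma+m}=\tilde A'_mA_\sigma$, where $\tilde A'_m$ is computed from the shifted sequence. Use the previous bound with $u$ in the direction of a longest image of a unit vector under $A_\sigma$. We find that $X(\sigma+m)-X(\sigma)-X'$ has conditional $L^2$ norm at most $C\beta_m$.

Finally, $|X(\sigma)-X(s)|$ and $|X(\sigma+m)-X(s+m)|$ are at most $C(\sigma-s)\max_{s<k\le\sigma+m}\xi_k$. Given $\mathcal F_s$, the variable $\sigma-s$ has a uniformly exponential tail. Splitting according to its value and using Hölder's inequality, we bound the conditional $L^2$ norm of this quantity by $Cb_m$. $\square$

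Put $e(m)=\mathbb EX(m)$. The lemma gives $|e(s+m)-e(s)-e(m)|\le C\beta_m$. Hence $\lambda$ exists and $|e(m)-m\lambda|\le C\beta_m$. Consequently,
$$
\big|\mathbb E(X(s+m)\,|\,\mathcal F_s)-X(s)-m\lambda\big|\le C\beta_m.\tag{4.11}
$$

For a unit vector $u$, let $\varsigma_u(m)$ be the standard deviation of $\langle u,X(m)\rangle$. The lemma gives $|\varsigma_u(2m)-\sqrt2\,\varsigma_u(m)|\le C\beta_m$. Moreover,
$$
\sum_{i\ge0}2^{-i/2}\beta_{2^im}\le C\beta_m .
$$
So $2^{-j/2}\varsigma_u(2^j)$ converges to a limit $\varsigma_u$. This defines $\Sigma$ by $u^t\Sigma u=\varsigma_u^2$ and proves Proposition 3.1. We also obtain, for every $s$ and every power of two $m$,
$$
\Big|\,\mathbb E\big(\langle u,X(s+m)-X(s)-m\lambda\rangle^2\,\big|\,\mathcal F_s\big)^{1/2}-\sqrt m\,\varsigma_u\Big|\le C\beta_m.\tag{4.12}
$$

#### 4.2.2 Brownian approximation of the path $X$

**Proposition 4.4.** *Let $K>0$, let $n\ge4$ be a power of two, $s_0\ge0$ an integer and $B\ge\beta_n$. There is a Brownian motion $W$ on $[0,n]$ with covariance $\Sigma$, independent of $\mathcal F_{s_0}$, such that*
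$$
\mathbb P\Big(\sup_{t\le n}|X(s_0+t)-X(s_0)-t\lambda-W(t)|>CB(\log n)^4\Big)\le Cn^{-K}+n\,\mathbb P(\xi_1>B).
$$
*It is measurable with respect to $\mathcal F_{s_0+n}$ and to auxiliary independent variables.*

**Proof.** All the estimates used below are uniform in the past, so we write the proof for $s_0=0$. Let $r=(K+2)\log n$.

*Step 1. A martingale with bounded increments.* For integers $t\le n$, let
$$
M^0_t=\mathbb E(X(n)|\mathcal F_t)-\mathbb E(X(n)|\mathcal F_0).
$$
By (4.11), $|M^0_t-X(t)+t\lambda|\le CB$. In particular, the increments $d_t$ of $M^0$ satisfy $|d_t|\le C(\xi_t+B)$. Let $M$ be the martingale with increments
$$
d_t\mathbf 1_{\xi_t\le B}-\mathbb E(d_t\mathbf 1_{\xi_t\le B}\,|\,\mathcal F_{t-1}).
$$
These are bounded by $CB$.

Since $B\ge\beta_n$, we have $n\,\mathbb E(\xi_1^2\mathbf 1_{\xi_1>B})\le CB^2$. This has two consequences. First, $\max_t|M_t-M^0_t|\le CB$ on the event $\{\max_{t\le n}\xi_t\le B\}$. Second, the increments of $M-M^0$ over any interval have conditional $L^2$ norm at most $CB$. By (4.12), for $m$ a power of two and $s+m\le n$,
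$$
\Big|\,\mathbb E\big(\langle u,M_{s+m}-M_s\rangle^2\,\big|\,\mathcal F_s\big)^{1/2}-\sqrt m\,\varsigma_u\Big|\le CB.\tag{4.13}
$$

Extend $M$ to a continuous martingale by $M_t=\mathbb E(M_n|\mathcal F_t)$. It moves by at most $CB$ on each unit interval. Every integer interval is covered by two subintervals whose length is a power of two. So, for all real $s\le t\le n$,
$$
\mathbb E\big(\langle u,M_t-M_s\rangle^2\,\big|\,\mathcal F_s\big)\le C\big((t-s)\varsigma_u^2+B^2\big).
$$
Recall the energy inequality: if a continuous increasing process has all its conditional expected future increments bounded by $a$, its total increment has $L^r$ norm at most $Cra$. Thus the bracket of $\langle u,M\rangle$ over an interval $I$ has $L^r$ norm at most $Cr(|I|\varsigma_u^2+B^2)$. By the Burkholder–Davis–Gundy inequality,
$$
\Big\|\sup_{s,t\in I}|\langle u,M_t-M_s\rangle|\Big\|_r\le Cr\big(\sqrt{|I|}\,\varsigma_u+B\big).\tag{4.14}
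$$
In particular, the component of $M$ in $\ker\Sigma$ stays below $CB\log n$ outside an event of probability $Cn^{-K}$. We discard it. After a linear change of coordinates, we may assume that $\Sigma=\mathrm{Id}$.

If $n\le C'B^2(\log n)^4$, where $C'$ is a fixed constant, (4.14) shows that an independent $W$ already satisfies the conclusion. We assume the opposite inequality, with $C'$ large.

*Step 2. Fluctuations of the bracket.* For a dyadic interval $I\subset[0,n]$, let $Q(I)$ be the increment over $I$ of the matrix process $\langle M\rangle_t-t\,\mathrm{Id}$. Let $h(I)=\mathbb E(Q(I)\,|\,\mathcal F_{\min I})$, and let $m_0$ be the power of two in $[B^2,2B^2[$. By (4.13),
$$
\|h(I)\|\le CB\sqrt{|I|}\qquad\text{for }|I|\ge m_0 .
$$
Write $J_-$ and $J_+$ for the two halves of $J$. As in Peligrad and Utev [20], decompose
$$
Q(I)=h(I)+\sum_{|J|=m_0}\big(Q(J)-h(J)\big)+\sum_{m_0<|J|\le|I|}\big(h(J_-)+h(J_+)-h(J)\big),
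$$
where $J$ runs over the dyadic subintervals of $I$.

For each fixed length of $J$, the terms are martingale differences. Those of the first sum have $L^r$ norm at most $CrB^2$. Those of the second sum are bounded by $CB\sqrt{|J|}$. Burkholder's inequality, whose constant is $O(r)$, gives
$$
\|Q(I)\|_r\le CB(r^2+r\log n)\sqrt{|I|}.
$$
Hence there is a power of two $m_1\in[m_0,n]$, of order $B^2(\log n)^4$, such that outside an event of probability $Cn^{-K}$,
$$
\|Q(I)\|\le\tfrac14\sqrt{m_1|I|}\qquad\text{for all dyadic }I\text{ with }|I|\ge m_1.\tag{4.15}
$$

*Step 3. Coupling.* Cut $[0,n]$ into blocks of length $m_1$. On block number $t$, stop $M/\sqrt{m_1}$ if its bracket over the block reaches norm $3/2$. Let $\Delta_t$ be the resulting increment and $\mathrm{Id}+a_t$ its bracket.

If $\|a_t\|>1/2$, add to $\Delta_t$ a conditionally independent centered Gaussian vector with covariance $\frac12\mathrm{Id}-a_t$, and then replace $a_t$ by $\frac12\mathrm{Id}$. Since the brackets are bounded, the hypotheses of Proposition 5.1 hold. On the event (4.15) no block is modified, and the event $\mathcal R$ of that proposition occurs.

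Apply Proposition 5.1 with $y=C\sqrt{\log n}$. Join the partial sums of the vectors $\sqrt{m_1}Z_t$ by independent Brownian bridges, and call the result $W$. Outside an event of probability $Cn^{-K}$, we have $|M-W|\le C\sqrt{m_1}(\log n)^{3/2}$ at the endpoints of the blocks. By (4.14) and its Brownian analogue, the oscillations within the blocks are at most $C\sqrt{m_1}\log n$ outside a similar event. The result follows. $\square$

#### 4.2.3 Proof of Theorem 3.2

We first remove the factors which grow at a slower rate. Outside an event of probability $Cn^{-K}$,
$$
|W(t)-W(s)|\le C\sqrt{(t-s+1)\log n}\qquad\text{for all }0\le s\le t\le n.
$$
On this event we claim that, for all $t\le n$,
$$
0\le\Phi_{\mathcal C(V_k)}\big(s\mapsto s\lambda+W(s)\big)(t)-t\Lambda_k-\Psi_k(W)(t)\le C\log n.\tag{4.16}
$$
The left inequality holds because $\mathcal C_k\subset\mathcal C(V_k)$.

For the right one, take a type and a subdivision of $[0,t]$. Give each interval used by a factor outside $\mathcal E_k$ to a neighbouring factor of the type which lies in $\mathcal E_k$, preserving the order. If the type contains no such factor, give all the intervals to a single element of $\mathcal E_k$. By Remark 2.1, the new type belongs to $\mathcal C_k$. On an interval of length $l$, the sum increases by at least $cl-C\sqrt{(l+1)\log n}\ge-C\log n$. This proves (4.16).

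Note that $2\dim V_k\le2^d$. Item 2 now follows from Theorem 2.1, (4.16) and the Lipschitz property, together with Proposition 4.4 applied with $B=Cb\log n$ and a power of two in $[n,2n[$.

For Item 1, apply Proposition 4.4 successively on the intervals $[2^j,2^{j+1}]$, $j\ge2$, with $B=\beta_{2^j}$ and $K=1$. Use fresh auxiliary variables each time. Each piece of Brownian motion is independent of the previous ones, so the pieces can be concatenated. We have $\sum_j2^j\,\mathbb P(\xi_1>\beta_{2^j})<\infty$. The Borel–Cantelli lemma gives
$$
\sup_{t\le n}|X(t)-t\lambda-W(t)|=O\big(b_n(\log n)^6\big)\quad\text{almost surely.}
$$
It remains to use Theorem 2.1 with $b=\beta_n$, and (4.16), along the powers of two. $\square$

#### 4.2.4 Proofs of Corollaries 3.3 and 3.4

The processes $n^{-1/2}\Psi_k(W)(n\,\cdot)$, $k\le d$, have the same joint law as the $\Psi_k(W)$. Corollary 3.3 follows from Item 2 of Theorem 3.2. Take $b=n^{3/(2p+2)}$ in the polynomial case and $b=C\log n$ in the exponential case. The interpolation between integer times only adds an error $O(\sqrt{\log n})$, outside an event of probability $Cn^{-K}$.

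By Item 1 and Strassen's theorem, the limit set in Corollary 3.4 is the interval
$$
\Big\{\Psi_k(x)(1):\ x=\Sigma^{1/2}g,\ g(0)=0,\ \int_0^1|\dot g|^2\le1\Big\}.
$$
For such a path,
$$
\max_{E\in\mathcal E_k}x_E(1)\le\Psi_k(x)(1)\le\int_0^1\max_{E\in\mathcal E_k}\dot x_E ,
$$
with equalities when $x$ is linear. The right endpoint of the interval is therefore $\max_{E\in\mathcal E_k}\sqrt{\Sigma_{EE}}$. By the minimax theorem, the left endpoint is
$$
\min_{|z|\le1}\max_{\theta\in\Theta_k}\theta^t\Sigma^{1/2}z=-\min_{\theta\in\Theta_k}\sqrt{\theta^t\Sigma\theta}.
$$

If the $W_E$, $E\in\mathcal E_k$, coincide, then $\Psi_k(W)$ is their common value. Otherwise, two of them have an average whose variance at time one is some $\varsigma^2<\bar\varsigma^2:=\max_{E\in\mathcal E_k}\Sigma_{EE}$. Since $\Psi_k(W)(1)\ge\max_{E\in\mathcal E_k}W_E(1)$, its right tail is at least that of $\mathcal N(0,\bar\varsigma^2)$, and its left tail is at most that of $\mathcal N(0,\varsigma^2)$. No Gaussian law has both properties. $\square$

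## 5. Appendix

The following result replaces the Skorokhod embedding. Dyadic intervals are now sets of integers.

**Proposition 5.1.** *Let $n$ be a power of two and $(\mathcal G_t)_{0\le t\le n}$ a filtration. For $0\le t<n$, let $\Delta_t$ be a random vector in $\mathbb R^k$ and $a_t$ a random symmetric matrix, both $\mathcal G_{t+1}$-measurable. Assume that $\|a_t\|\le1/2$ and that, for all $\theta\in\mathbb R^k$,*
$$
\mathbb E\Big(\exp\big(\langle\theta,\Delta_t\rangle-\tfrac12\langle\theta,(\mathrm{Id}+a_t)\theta\rangle\big)\,\Big|\,\mathcal G_t\Big)=1.\tag{5.1}
$$
*Let $\mathcal R$ be the event that $\|\sum_{t\in J}a_t\|\le\sqrt{|J|}$ for all dyadic $J\subset[0,n[$. Using auxiliary independent variables, one can construct iid standard Gaussian vectors $Z_0,\dots,Z_{n-1}$, independent of $\mathcal G_0$, such that for all $y>0$,*
$$
\mathbb P\Big(\mathcal R\cap\Big\{\max_{s\le n}\Big|\sum_{t<s}(Z_t-\Delta_t)\Big|>Cy\log(2n)\Big\}\Big)\le2kn\,e^{-y^2}.
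$$
*The constant $C$ depends only on $k$.*

**Proof.** A *weight* on a finite set $U$ is a family of symmetric matrices $w(u)$ with $\|w(u)-\mathrm{Id}\|\le1/2$. For $g:U\to\mathbb R^k$, put $\|g\|_w^2=\sum_u\langle g(u),w(u)g(u)\rangle$.

*Step 1. An elementary isometry.* Let $w$ and $w'$ be weights on $U$ with the same sum. Put $\chi=w'-w$, $\delta=\max_u\|\chi(u)\|\le1$ and $w_s=w+s\chi$. For $s\in[0,1]$, consider the linear equation
$$
w_s(u)\,\dot g_s(u)=\frac1{2|U|}\sum_{u'\in U}\big(\chi(u)-\chi(u')\big)\big(g_s(u')-g_s(u)\big).
$$
Since $\sum_u\chi(u)=0$, we have
$$
\frac d{ds}\|g_s\|_{w_s}^2=\frac1{|U|}\sum_{u,u'}\big\langle g_s(u),(\chi(u)-\chi(u'))g_s(u')\big\rangle=0,
$$
by antisymmetry. Moreover $\|\dot g_s\|_\infty\le4\delta\|g_s\|_\infty$. So the map $O:g_0\mapsto g_1$ is linear, depends continuously on $(w,w')$, fixes the constant functions, and satisfies
$$
\|Og\|_{w'}=\|g\|_w,\qquad\|Og-g\|_\infty\le C\delta\|g\|_\infty.\tag{5.2}
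$$

*Step 2. A sequence of isometries.* We work on the sites $0,\dots,5n-1$, starting with the weight $\mathrm{Id}$. For a dyadic interval $J\subset[0,n[$, let $\bar a_J$ be the average of $a_t$ over $J$, and let $J^*=J+4|J|$.

At each stage there is a current time $t$ and a partition of $[0,t[$ into *active* dyadic intervals. The weight is
$$
\mathrm{Id}+a_u\ \text{ at }u<t,\qquad\mathrm{Id}-\bar a_J\ \text{ on }J^*\text{ for }J\text{ active},\qquad\mathrm{Id}\ \text{ elsewhere.}
$$
For $t=0,\dots,n-1$ in turn, we perform the following operations.

(i) Make $\{t\}$ active and advance the time to $t+1$. Replace both $g(t)$ and $g(t+4)$ by their average. Store $(g(t)-g(t+4))/\sqrt2$ at a new auxiliary site, with weight $\mathrm{Id}$. The weights at $t$ and $t+4$ change from $\mathrm{Id}$ to $\mathrm{Id}+a_t$ and $\mathrm{Id}-a_t$. This linear map is an isometry, and *it does not depend on $a_t$*.

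(ii) As long as the two halves $I_-$ and $I_+$ of some dyadic interval $I$ are active, replace them by $I$. The weight changes only on
$$
U_I=I_-^*\cup I_+^*\cup I^*=(I+2|I|)\cup(I+4|I|),
$$
and its sum is preserved. Apply on $U_I$ the isometry of Step 1. Here $\delta\le\max(\|\bar a_{I_-}\|,\|\bar a_{I_+}\|)$.

Let us check that these weights are well defined. After step (ii), the active intervals form the binary decomposition of the past. So at every stage, with current time $t$, the right endpoint of each active half-open interval $J$ lies in $[t-|J|,t]$. Therefore
$$
J^*\subset[t+2|J|,\ t+4|J|[ .
$$
The sets $J^*$ are thus pairwise disjoint and do not meet $[0,t]$.

Let $T$ be the composition of all the operations and $w$ the final weight. For $f:[0,n[\,\to\mathbb R^k$, extended by zero, we have $\|Tf\|_w^2=\sum_t|f(t)|^2$. For $t<n$, we have $w(t)=\mathrm{Id}+a_t$. The value $(Tf)(t)$ is fixed by operation (i) at time $t$, so it depends only on $a_0,\dots,a_{t-1}$. It is therefore $\mathcal G_t$-measurable, and it is bounded.

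*Step 3. The Gaussian vectors.* At each site $u$ outside $[0,n[$, including the auxiliary ones, put $\Delta_u=w(u)^{1/2}\zeta_u$. Here the $\zeta_u$ are new independent standard Gaussian vectors. Define $Z_0,\dots,Z_{n-1}$ by the identity
$$
\sum_{t<n}\langle f(t),Z_t\rangle=\sum_u\langle(Tf)(u),\Delta_u\rangle\qquad\text{for all }f.
$$
By (5.1) and successive conditioning,
$$
\mathbb E\Big(\exp\Big(\sum_u\langle(Tf)(u),\Delta_u\rangle-\tfrac12\|Tf\|_w^2\Big)\,\Big|\,\mathcal G_0\Big)=1 .
$$
Since $\|Tf\|_w^2=\sum_t|f(t)|^2$ is deterministic, the $Z_t$ are iid standard Gaussian vectors, independent of $\mathcal G_0$.

*Step 4. The error.* Take $f=\theta\mathbf 1_{[0,s[}$, where $\theta$ is a coordinate vector. By telescoping and the isometry property,
$$
\|Tf-f\|_w\le\sum_O\|Of-f\| .
$$
The sum runs over all the operations, and each norm is taken with the weight in force just after $O$.

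An operation fixes $f$ unless $f$ is non-constant on the sites that it involves. There are at most four such operations of kind (i), and each contributes at most $C$. For each length $|I|$ there are at most three such operations of kind (ii). On $\mathcal R$, by (5.2), each of them contributes at most $C\delta\sqrt{|I|}\le C$. Hence
$$
\|Tf-f\|_w\le C\log(2n)\quad\text{on }\mathcal R.
$$

Finally, put
$$
\Xi=\sum_{t<s}\langle\theta,Z_t-\Delta_t\rangle=\sum_u\langle(Tf-f)(u),\Delta_u\rangle .
$$
As in Step 3, $\mathbb E\exp\big(x\Xi-\frac{x^2}2\|Tf-f\|_w^2\big)=1$ for every real $x$. Markov's inequality gives
$$
\mathbb P\big(\mathcal R\cap\{|\Xi|>Cy\log(2n)\}\big)\le2e^{-y^2}.
$$
A union bound over $s$ and $\theta$ completes the proof. $\square$
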